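\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The exact inviscid limit of the 2-$d$ Wick-ordered SCGL]{The inviscid limit of the Wick-ordered stochastic complex Ginzburg--Landau equation: all odd powers and the exact rate}
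\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wick-ordered stochastic complex Ginzburg--Landau equation on $\T^2$ at Gibbs equilibrium, with a defocusing nonlinearity of arbitrary odd degree. We prove that, as the viscosity $\g$ tends to zero along the continuum, its solution converges almost surely to that of the nonlinear Schr\"odinger equation, and we determine the size of the error. In $H^{-s}$, $0<s<1$, its square at time $t$ is asymptotic to $2\pi s^{-1}\Gamma(1-s)(\g t)^s$. For $s\ge1$ the error is $\g^{1/2+o(1)}$. The proof rests on a subpolynomial bound for the linearized Galerkin flow. This bound also gives pathwise uniqueness among all solutions with Gibbs marginals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The $\Phi^{2m+2}_2$-measure and its dynamics}
Fix an integer $m\ge1$ and give $\T^2=(\R/2\pi\Z)^2$ its normalized measure. Let $\mu$ be the law of the free field
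\[
\phi=\sum_{n\in\Z^2}\frac{g_n}{\jb n}e^{in\cdot x},\qquad \jb n=(1+|n|^2)^{1/2},
\]
where the $g_n$ are independent complex Gaussians with $\mathbb E|g_n|^2=1$. The Gibbs measure is formally $Z^{-1}\exp(-\frac1{m+1}\int|u|^{2m+2})\,d\mu$. It is formally invariant for
\begin{equation}\label{formal}
\partial_tu=(\g+i)(\Delta-1)u-(\g+i)|u|^{2m}u+\sqrt{2\g}\,\xi,\qquad 0\le\g\le1,
\end{equation}
where $\xi$ is space-time white noise. For $\g>0$ this is the stochastic complex Ginzburg--Landau equation (SCGL). For $\g=0$ it is the nonlinear Schr\"odinger equation (NLS). Solutions are distributions, so the nonlinearity must be renormalized.

For each fixed $\g$, the equilibrium dynamics has been constructed. The case $\g>0$ is due to Trenberth \cite{Tr}, by the method of Da Prato and Debussche \cite{DPD}; see \cite{RZ} for compact surfaces. For $\g=0$, Bourgain \cite{B96} treated $m=1$. Oh and Thomann \cite{OT} then constructed weak solutions for all $m$, and Deng, Nahmod and Yue \cite{DNY1} proved convergence of the Galerkin approximations for all $m$ using random averaging operators.

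The inviscid limit $\g\to0$ has been studied for regular noise, for example in \cite{KS,Ng}. The only result we know in the present singular setting is that of Zine \cite{Z}. It concerns $m=1$, uses a renormalization by the mass, and gives no rate. Higher powers and the Wick renormalization are left open in \cite[Section 1.4]{Z}. We settle both questions and find the exact rate.

\begin{theorem}[Inviscid limit, informal version]
Let $m\ge1$, and let $u_\g$ solve the Wick-ordered equation \eqref{formal} with Gibbs initial data. Almost surely $u_\g\to u_0$ as $\g\to0$, and for $0<s<1$ and $t>0$,
\[
\|u_\g(t)-u_0(t)\|_{H^{-s}}^2=\Big(\frac{2\pi\Gamma(1-s)}s+o(1)\Big)(\g t)^s .
\]
\end{theorem}

\subsection{Renormalization and statement of the main result}
Let $A=1-\Delta$. For real $R\ge1$, let $P_R$ be the projection onto the frequencies $\jb n\le R$, let $E_R$ be its range, and let $\sigma_R=\sum_{\jb n\le R}\jb n^{-2}$. Define the complex Hermite polynomials by
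\[
e^{\alpha z+\beta\bar z-\sigma\alpha\beta}=\sum_{a,b\ge0}\frac{\alpha^a\beta^b}{a!\,b!}H_{a,b}(z;\sigma),
\]
and put
\[
H^{a,b}_R(u)=H_{a,b}(P_Ru;\sigma_R),\qquad F_R=H_R^{m+1,m},\qquad V_R=\frac1{m+1}\int H_R^{m+1,m+1}\,dx .
\]
We use the following classical facts; see \cite[Section 1]{OT}. As $R\to\infty$, $H^{a,b}_R$ converges in $L^q(\mu;H^{-s})$ for all $q<\infty$ and $s>0$. We write $H_\infty^{a,b}$, $F=F_\infty$ and $V=V_\infty$ for the limits. Moreover, $e^{-V_R}\to e^{-V}$ in every $L^q(\mu)$, $q<\infty$. Define the probability measures $\rho_R=Z_R^{-1}e^{-V_R}\mu$ and $\rho=\rho_\infty$.

Let $W=\sum_n\beta_ne^{in\cdot x}$ have law $\PP$, where the $\beta_n$ are independent complex Brownian motions with $\mathbb E|\beta_n(t)|^2=t$. The renormalized equation is
\begin{equation}\label{eq}
du=-(\g+i)\big(Au+F(u)\big)dt+\sqrt{2\g}\,dW,\qquad u(0)=\phi,
\end{equation}
with $(\phi,W)$ distributed according to $\rho\otimes\PP$. An \emph{equilibrium solution} is a process $u\in C(\R_+;H^{-1})$, possibly defined on a larger probability space, such that $u(t)$ has law $\rho$ for each $t$ and the time-integrated form of \eqref{eq} holds almost surely in the sense of distributions.

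For dyadic $N$, let $u_{\g,N}$ solve the Galerkin system
\begin{equation}\label{gal}
du=-(\g+i)\big(Au+P_NF_N(u)\big)dt+\sqrt{2\g}\,P_NdW,\qquad u(0)=P_N\phi .
\end{equation}
The noise is additive, so \eqref{gal} can be solved path by path, for all $\g$ at once and continuously in $\g$. Solutions are global. For $\g=0$ this follows from conservation of mass, and for $\g>0$ from the $L^2$ estimate for $u-\sqrt{2\g}P_NW$. The law of $P_N\phi$ under $\rho_N$ is invariant.

\begin{theorem}[Inviscid limit, precise version]\label{main}
Let $m\ge1$ and $T,s>0$.

\smallskip\noindent
\textup{(i) (existence and uniqueness)} For each $\g\in[0,1]$, $u_{\g,N}$ converges almost surely in $C([0,T];H^{-s})$ as $N\to\infty$. The limit $u_\g$ is an equilibrium solution. Every equilibrium solution with the same $\g,\phi,W$ equals $u_\g$ almost surely.

\smallskip\noindent
\textup{(ii) (convergence)} Almost surely there is $\g_0>0$ such that the convergence in \textup{(i)} is uniform in $\g\in[0,\g_0]$. In particular, $\g\mapsto u_\g$ is continuous from $[0,\g_0]$ to $C([0,T];H^{-s})$.

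\smallskip\noindent
\textup{(iii) (exact rate)} Almost surely, with $\g\to0$ along the continuum,
\begin{align}
\lim_{\g\to0}\ \sup_{0\le t\le T}\Big|\g^{-s}\|u_\g(t)-u_0(t)\|_{H^{-s}}^2-\frac{2\pi\Gamma(1-s)}{s}\,t^s\Big|&=0&&\text{if }0<s<1,\label{rate1}\\
\lim_{\g\to0}\frac{\log\|u_\g-u_0\|_{C([0,T];H^{-s})}}{\log\g}&=\frac12&&\text{if }s\ge1.\label{rate2}
\end{align}
\end{theorem}

The main results are (ii) and (iii). Existence in (i) is known by the works cited above, but our proof does not use them. Up to the factor $e^{-it}$, $u_0$ is the solution of \cite{DNY1}, since it is the limit of the same approximations. At $\g=0$, the uniqueness in (i) identifies the weak solutions of \cite{OT} with this solution. We know of no earlier proof of that fact.

\subsection{Outline of the proof}
Write $\ell=\log N$. Invariance bounds $u_{\g,N}$ in $L^\infty$ by a power of $\ell$ at all times. Gronwall's inequality then bounds the linearized flow on $L^2$ by $\exp(\ell^C)$, which is too large to be useful. Our key estimate, Proposition \ref{linear}, improves this to $\exp(\ell^{2/3})=N^{o(1)}$, uniformly in $\g$.

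To prove it, we cut time into short steps, on which the solution is close to a free Schr\"odinger wave. The growth during one step is governed by a time average of the linearized nonlinearity. This average depends only on the state at the start of the step, so it can be estimated under the Gibbs measure. Averaging makes the high frequencies negligible, apart from an interaction of finite rank. Its largest part is controlled by the variation of the mass, which changes slowly.

The same averaging shows that the Galerkin truncation error is a negative power of $N$. This gives (i), and an induction on scales gives (ii). For (iii), a forward-backward martingale decomposition shows that each Fourier coefficient of $u_\g-u_0$ is at most $\g^{1/2-o(1)}$. For $s<1$ the error is therefore carried by frequencies near $\g^{-1/2}$. There the dynamics is linear up to a common phase, and the error can be computed.

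Several ingredients come from earlier work. The use of invariance for bounds at all times is due to Bourgain \cite{B94}. Its combination with a Gronwall estimate for differences appears in \cite{B00,BS} in one dimension, and is in the spirit of Yudovich's uniqueness argument \cite{Yu}. The phase just mentioned is the one removed by gauge transformations in \cite{B96,DNY1}. The random tensor estimate is from \cite{DNY2}, and we use the logarithmic form in \cite{Ka}. The martingale decomposition is that of Lyons and Zheng \cite{LZ}; see also \cite{GJ}.

\subsection{Further remarks}

\begin{remark}
The nonlinearity in \cite{Z} is $(|u|^2-2\int|u|^2)u$. In the Galerkin system at $\g=0$ it differs from the Wick-ordered cubic by a phase rotation, but for $\g>0$ the two equations are different. Its potential $\frac12\int|u|^4-(\int|u|^2)^2$ is unbounded below on constants, and we do not treat that equation for $\g>0$.
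\end{remark}

\begin{remark}
We do not identify the factor $\g^{o(1)}$ in \eqref{rate2}. The threshold $\g_0$ depends on $T$ and on the sample; we do not claim that one null set serves all $\g\in[0,1]$. Our method relies on invariance, and does not give the local description of solutions obtained in \cite{DNY1}.
\end{remark}

\section{Notations and basic lemmas}

\subsection{Notations}
Constants may depend on $m,T,s$, and $N$ is always large. We write $\|\cdot\|$ for the $L^2$ norm and the associated operator norm, and $C_TX=C([0,T];X)$. Put
\[
(f,g)=\Re\int f\bar g\,dx,\qquad S(t)=e^{-itA},\qquad \|f\|_*=\sup_{r\in[0,2\pi]}\|S(r)f\|_{L^\infty}.
\]
Note that $S$ is $2\pi$-periodic. We have $|H_{a,b}(z;\sigma)|\les(|z|+\sigma^{1/2})^{a+b}$. On $E_R$, the derivative of $F_R$ is
\[
F_R'(u)w=(m+1)H_R^{m,m}(u)\,w+mH_R^{m+1,m-1}(u)\,\bar w .
\]
This operator is symmetric for $(\cdot,\cdot)$, and $H_R^{m,m}$ is real.

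Write $g^{+}=g$ and $g^-=\bar g$. If $a$ of the signs $\iota_1,\dots,\iota_d$ are $+$ and $b=d-a$ are $-$, then under $\mu$
\begin{equation}\label{chaos}
H_R^{a,b}(\phi)=\sum_{\jb{n_j}\le R}\frac{\wick{\prod_jg_{n_j}^{\iota_j}}}{\prod_j\jb{n_j}}\,e^{i(\sum_j\iota_jn_j)\cdot x},
\end{equation}
where the colons denote the Wick product. A sum $\sum_nc_n\wick{\prod_jg^{\iota_j}_{n_j}}$ has second moment at most $d!\sum_n|c_n|^2$.

We also use Bourgain's Strichartz estimate \cite{B93}: for every $\eps>0$,
\begin{equation}\label{str}
\|S(t)P_Nf\|_{L^4([0,T]\times\T^2)}\les_\eps N^\eps\|f\| .
\end{equation}

\subsection{Tools from probability}
Recall that $\ell=\log N$. We write $X\prec b$ if $\|X\|_{L^q}\le C(q\ell)^Cb$ for all $q\ge2$, with $C$ independent of $N$ and of all frequency, time and viscosity parameters.

This relation is preserved by integrals, by products, and by maxima of $N^C$ variables (take $q\ge\ell$). Chebyshev's inequality with $q=\ell^2$ shows that $X\prec b$ implies $|X|\le\ell^{C}b$ \emph{with overwhelming probability} (w.o.p.), that is, outside an event whose probability decays faster than any power of $N$.

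Suppose that $X(\theta)\prec b$ uniformly for $\theta$ in a bounded cube, that $b\ge N^{-C}$, and that some H\"older seminorm of $X$ is $\prec N^C$. A net of polynomial size then gives $\sup_\theta|X(\theta)|\prec b$. We call this the \emph{net argument}.

By hypercontractivity, a scalar or Hilbert-valued Gaussian chaos of bounded degree is $\prec$ its $L^2$ norm. By Cauchy--Schwarz, a bound $X\prec b$ under $\mu$ also holds under every $\rho_M$, uniformly in $M\le\infty$.

\begin{lemma}\label{static}
Let $1\le R\le N^2$, $R\le M\le\infty$, $1\le L\le2N^2$ and $1\le a+b\le2m+2$. Then
\begin{gather}
\|H_R^{a,b}(\phi)\|_*+\|P_LH_M^{a,b}(\phi)\|_*\prec1,\qquad \|AP_R\phi\|_*\prec R^2,\label{s1}\\
\|P_L(H_M^{a,b}-H_R^{a,b})(\phi)\|_*\prec L/R,\label{s2}\\
\|(P_R-P_L)\phi\|^2-(\sigma_R-\sigma_L)\prec1/L\qquad(L\le R).\label{s3}
\end{gather}
\end{lemma}

\begin{proof}
Distinct Fourier coefficients of \eqref{chaos} are orthogonal. Hence $S(r)H_R^{a,b}(\phi)(x)$ has variance $\les\sigma_R^{a+b}$.

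For a fixed output frequency, the terms with $\max_j\jb{n_j}\in(R',2R']$ have total variance $\les(R')^{-2}\sigma_{2R'}^{a+b-1}$, because the largest frequency is determined by the others. Summing over $R'\in2^{\mathbb N_0}R$ and over $O(L^2)$ output frequencies gives the pointwise form of \eqref{s2}. The bound for $AP_R\phi$ is similar. The net argument in $(r,x)$ gives the $\|\cdot\|_*$ norms. The bound for $P_LH_M^{a,b}$ follows from the other two with cutoff $\min(L,M,N^2)$.

Finally, the left side of \eqref{s3} is a chaos of variance $\les\sum_{\jb n>L}\jb n^{-4}$.
\end{proof}

By \eqref{s2} with $L=1$, we have $|V-V_N|\le1$ w.o.p.\ under $\rho$. Therefore, for any event $\mathcal A$,
\begin{equation}\label{transfer}
(\rho\otimes\PP)(\mathcal A)\les(\rho_N\otimes\PP)(\mathcal A)+O_\kappa(N^{-\kappa})\qquad\text{for all }\kappa>0.
\end{equation}
We will estimate solutions of \eqref{gal} under $\rho_N\otimes\PP$, and apply \eqref{transfer} before using the Borel--Cantelli lemma.

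\subsection{Equilibrium processes}
It is useful to allow the viscosity to be switched off. For $p=(\g,t_*)\in[0,1]\times[0,T]$, let $\g^p(t)=\g\ind_{t<t_*}$. Let $u_N^p$ solve \eqref{gal} with $\g^p(t)$ in place of $\g$, and put
\[
S^p(t,t')=\exp\Big(-A\int_{t'}^t(\g^p(r)+i)\,dr\Big).
\]
An \emph{equilibrium process of level} $M<\infty$ is $u_M^p$ under $\rho_M\otimes\PP$. One of level $\infty$ is an equilibrium solution, with $p=(\g,T)$. In both cases Lemma \ref{static} applies at each fixed time.

\begin{lemma}\label{dynamic}
Let $u$ be an equilibrium process of level $M$, with constant viscosity $\g$ on an interval $I\subset[0,T]$. Let $R\le\min(M,N^2)$. For $t'\le t$ in $I$,
\begin{equation}\label{free}
\|P_R(u(t)-S(t-t')u(t'))\|_*\prec|t-t'|^{1/2}(1+\g R^2).
\end{equation}
Moreover, $\|P_Ru\|_{C^{1/3}(I;L^2)}\prec R^2$ and $\sup_{t\in I}\|P_Ru(t)\|_*\prec1$.

If $M\le N^2$, the bounds of Lemma \ref{static} for $u(t)$ hold with a supremum over $t\in I$. Also, for $\tau\ge N^{-1}$, the supremum of the left side of \eqref{free} over $0\le t-t'\le\tau$ is $\prec\tau^{1/2}(1+\g R^2)$.
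\end{lemma}

\begin{proof}
The function in \eqref{free} equals
\begin{equation}\label{duh}
-\int_{t'}^tS(t-r)P_R\big(\g Au+(\g+i)F_M(u)\big)dr+\sqrt{2\g}\int_{t'}^tS(t-r)P_R\,dW(r).
\end{equation}
By \eqref{s1}, the first term is $\prec|t-t'|(1+\g R^2)$ in $\|\cdot\|_*$. The second is Gaussian and is $\prec(\g|t-t'|)^{1/2}R$. This proves \eqref{free}.

It follows that $\|P_R(u(t)-u(t'))\|\prec R^2|t-t'|^{1/2}$, and Kolmogorov's criterion gives the H\"older bound. The other claims follow by the net argument.
\end{proof}

\section{Counting estimates and averaged stochastic terms}

\subsection{A counting estimate}
For $0<\tau\le1$, let $\omega_\tau(\Omega)=\tau^{-1}\int_0^\tau e^{it\Omega}dt$. Then $|\omega_\tau(\Omega)|\le\min(1,2/(\tau|\Omega|))$.

\begin{lemma}\label{count}
Let $c\in\Z$, $v\in\Z^2$ and $\iota=\pm1$, with $(\iota,v)\ne(+1,0)$. For $L\ge1$,
\[
\sum_{\jb n\le L}\big|\omega_\tau(|\iota n+v|^2-\iota|n|^2+c)\big|\les\tau^{-1}L\log(2L).
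\]
\end{lemma}

\begin{proof}
The argument of $\omega_\tau$ is an integer-valued nonconstant polynomial of degree at most two in $n$. We can choose a coordinate of $n$ such that, with the other one fixed, it takes each value at most twice. Each of the $O(L)$ resulting sums is $\les\tau^{-1}\log(2L)$.
\end{proof}

\subsection{Averages of the nonlinearity}
For $1\le L\le R\le N^2$, let $c_L(u)=\int H_L^{m,m}(u)\,dx\in\R$ and define
\begin{align*}
\G_1(u)&=P_L\big(F_R(u)-F_L(u)\big),\\
\G_2(u)&=F_R'(u)(iP_Lu)-iP_LF_R(u),\\
\G_3(u)&=(1-P_L)\big(F_R(u)-(m+1)c_L(u)P_Ru\big).
\end{align*}
For a map $\G$, write $\G^\tau(u)=\tau^{-1}\int_0^\tau S(-t)\G(S(t)u)\,dt$.

\begin{lemma}\label{vector}
For each of these three maps, $\|\G^\tau(\phi)\|\prec(\tau L)^{-1/2}$.
\end{lemma}

\begin{proof}
Let $d=2m+1$ and $k=\sum_j\iota_jn_j$. Each $\G(\phi)$ is obtained by inserting a bounded symbol into the expansion \eqref{chaos} of $F_R(\phi)$. The three symbols are
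\begin{gather*}
\ind_{\jb k\le L}\ind_{\max_j\jb{n_j}>L},\qquad i\Big(\ind_{\jb k>L}-\sum_j\iota_j\ind_{\jb{n_j}>L}\Big),\\
\ind_{\jb k>L}\Big(1-\sum_{j:\,\iota_j=+}\ind_{n_j=k}\prod_{j'\ne j}\ind_{\jb{n_{j'}}\le L}\Big).
\end{gather*}
For the second, differentiate $F_R(e^{i\theta P_L}\phi)$ at $\theta=0$ and use $\sum_j\iota_j=1$. Multiplying the $g_n$ by fixed phases commutes with Wick ordering.

On the support of each symbol, one of the following holds:
\begin{itemize}
\item[(a)] some $j$ has $\jb{n_j}>L/d$, and either $\iota_j=-$ or $n_j\ne k$;
\item[(b)] $n_j=n_{j'}$ and $\jb{n_j}>L$ for some $j\ne j'$.
\end{itemize}
Indeed, suppose both fail. Then at most one $\jb{n_j}$ exceeds $L$. If one does, then $n_j=k$ and $\iota_j=+$, and all three symbols vanish. If none does, then $\jb k\le L$; otherwise some $\jb{n_j}>L/d$, and this $n_j$ would equal $k$. Again the symbols vanish.

Averaging multiplies the symbol by $\omega_\tau(\Omega)$, where $\Omega=\jb k^2-\sum_j\iota_j\jb{n_j}^2$. Thus
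\[
\mathbb E_\mu\|\G^\tau(\phi)\|^2\les\sum_{\text{(a) or (b)}}|\omega_\tau(\Omega)|^2\prod_j\jb{n_j}^{-2}.
\]
In case (a), fix the other frequencies and apply Lemma \ref{count} to dyadic blocks of $n_j$. The contribution is $\les\ell^C(\tau L)^{-1}$. Case (b) contributes $\les\ell^CL^{-2}$.
\end{proof}

\begin{lemma}\label{integral}
Let $u$ be an equilibrium process of level $M\ge R$, with constant viscosity $\g$ on $[t_0,t_1]$. For $\G=\G_1$ or $\G_3$,
\[
\sup_{t_0\le t\le t_1}\Big\|\int_{t_0}^tS(-r)\G(u(r))\,dr\Big\|\prec(1+\g R^2)L^{-1/4}.
\]
\end{lemma}

\begin{proof}
Divide time into steps $[r_j,r_j+\tau]$ with $\tau=L^{-1/2}$. By \eqref{s1} and \eqref{free}, on such a step
\[
\|\G(u(r))-\G(S(r-r_j)u(r_j))\|\prec\tau^{1/2}(1+\g R^2).
\]
After this replacement, the integral over the step is $\tau S(-r_j)\G^\tau(u(r_j))$. Its norm is $\prec\tau(\tau L)^{-1/2}$ by Lemma \ref{vector}. Now sum the norms over the $O(1/\tau)$ steps. Any incomplete last step contributes at most $\tau^{1/2}\|\G(u)\|_{L^2_{t,x}}\prec\tau^{1/2}$.
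\end{proof}

We can now bound the truncation error.

\begin{lemma}\label{consist}
Let $u$ be an equilibrium process of level $M\in\{2N,\infty\}$ with parameter $p$. Then
\[
z(t)=-\int_0^tS^p(t,r)(\g^p(r)+i)P_N(F_M-F_N)(u(r))\,dr
\]
satisfies $\|z\|_{C_TL^2}\prec N^{-1/100}$.
\end{lemma}

\begin{proof}
It suffices to treat an interval on which the viscosity is a constant $\g$. Put $h=N^{1/50}$ and $f=P_N(F_M-F_N)(u)$. By \eqref{s2}, $\|f(r)\|\prec1$.

Suppose $\g N^2\ge h^3$. By \eqref{s2}, $\|P_{N/h}f(r)\|\prec h^{-1}$. The remaining frequencies are damped at rate at least $h$, so their contribution is $\les h^{-1/2}\|f\|_{L^2_{t,x}}\prec h^{-1/2}$.

Suppose $\g N^2<h^3$. Take $L=N$ and $R=\min(M,Nh)$, so that $\g R^2\le h^5$. By \eqref{s2}, $\|f(r)-\G_1(u(r))\|\prec h^{-1}$. Lemma \ref{integral} bounds the primitive of $S(-r)\G_1(u(r))$ by $h^5N^{-1/4}$. Inserting the factor $e^{-\g(t-r)A}$ costs $O(1+\g N^2)$, by integration by parts. The result is $\prec h^8N^{-1/4}\le h^{-1}$.
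\end{proof}

\subsection{The averaged quadratic form}
The growth of the linearized flow is governed by
\[
\mathcal B(\phi;w)=\frac1\tau\int_0^\tau\!\!\int H_R^{m+1,m-1}(S(t)\phi)\,\big(\overline{S(t)w}\big)^2\,dx\,dt .
\]

\begin{lemma}\label{form}
Let $1\le K\le R\le N$. There is a function $X(\phi)\prec(\tau K)^{-1/2}$ such that, for all $w\in E_N$,
\[
|\Im\mathcal B(\phi;w)|\les X(\phi)\|w\|^2+\Lambda_K^{2m}\big(\|w\|+|\zeta|\big)\big(\|w\|+|\Re\zeta|\big),
\]
where $\Lambda_K=\|P_K\phi\|_*+\sigma_K^{1/2}$ and $\zeta=\int(P_R-P_K)\phi\cdot\bar w\,dx$.
\end{lemma}

\begin{proof}
Use \eqref{chaos} with $d=2m$, and let $k,k'$ be the frequencies of the two copies of $w$. The coefficient of $\wick{\prod_j g_{n_j}^{\iota_j}}\,\overline{\hat w(k)}\,\overline{\hat w(k')}$ in $\mathcal B$ is
\[
h^0=\ind_{k+k'=\sum\iota_jn_j}\,\omega_\tau(\Omega)\prod_j\frac{\ind_{\jb{n_j}\le R}}{\jb{n_j}},\qquad\Omega=\jb k^2+\jb{k'}^2-\sum_j\iota_j\jb{n_j}^2 .
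\]
Call $j$ \emph{high} if $\jb{n_j}>K$. Let $\chi$ be the sum of the following indicator functions:
\begin{itemize}
\item that no index is high;
\item for each $j$ with $\iota_j=+$ and each of the two slots $k,k'$, that $j$ is the only high index and $n_j$ equals the frequency in that slot;
\item for each ordered pair $j\ne j'$ with $\iota_j=\iota_{j'}=+$, that these are the only high indices, $n_j=k$ and $n_{j'}=k'$.
\end{itemize}

\smallskip\noindent
$\bullet$ \textbf{The paired terms.}
High and low modes are independent, and $\wick{g_kg_{k'}}=g_kg_{k'}$. Hence $h^0\chi$ contributes
\[
b_0+2(m+1)\zeta b_1+m(m+1)\zeta^2b_2 .
\]
Here $b_0,b_1,b_2$ are the space-time averages of
\[
H_K^{m+1,m-1}(S(t)\phi)\big(\overline{S(t)w}\big)^2,\qquad H_K^{m,m-1}(S(t)\phi)\overline{S(t)w},\qquad H_K^{m-1,m-1}(S(t)\phi),
\]
respectively. We have $|b_j|\les\Lambda_K^{2m}\|w\|^{2-j}$. Since $b_2$ is real and $|\Im\zeta^2|\le2|\zeta||\Re\zeta|$, these terms satisfy the claimed bound.

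\smallskip\noindent
$\bullet$ \textbf{The remaining terms.}
Let $h=h^0(1-\chi)$, and let $X$ be the operator norm of the matrix $\big(\sum_nh\,\wick{\prod_jg_{n_j}^{\iota_j}}\big)_{k,k'}$. Fix a partition $(I,I')$ of $\{1,\dots,2m\}$, and regard $h$ as a matrix with rows $(k,n_I)$ and columns $(k',n_{I'})$. By Lemma \ref{tensor}, it suffices to bound the norm of this matrix by $\ell^C(\tau K)^{-1/2}$.

At the cost of a factor $\ell^{2m}$, restrict each $\jb{n_j}$ to a block $(L_j/2,L_j]$ with $L_j\in2^\Z K$. Since $k'$ is determined by the other variables, each row sum of $|h|$ is
\[
\les\prod_jL_j^{-1}\prod_{j\in I'}L_j^2 .
\]
The symmetric bound holds for column sums, and the product of the two bounds is $O(1)$.

On the support of $h$, one of the following holds, possibly after exchanging $(k,I)$ with $(k',I')$:
\begin{itemize}
\item[(a)] some high $j\in I'$ has $\iota_j=-$ or $n_j\ne k'$;
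\item[(b)] two distinct high indices in $I'$ carry the same frequency;
\item[(c)] some high $j\in I'$ has $n_j=k$.
\end{itemize}
Indeed, suppose all six conditions fail. Then every high index has sign $+$, and each of $I,I'$ contains at most one. A high index in $I$ carries $k$, one in $I'$ carries $k'$, and $k\ne k'$ if there is a high index at all. In each case $\chi=1$.

In case (a), sum first over $n_j$, with $k$ and the other $n_{j'}$ fixed. Then $k'=\iota_jn_j+v$ with $(\iota_j,v)\ne(+1,0)$. Lemma \ref{count} improves the row sum by a factor $O(\ell/(\tau K))$. In cases (b) and (c), one high frequency is determined, which improves it by $O(K^{-2})$. Schur's test, applied to each of the six pieces, finishes the proof.
\end{proof}

\section{Stability of the truncated dynamics}

From now on, set
\[
J=\exp\big((\log\ell)^2\big),\qquad K=J^{12},\qquad \Lambda=\ell^{1/(24m)},\qquad B=\exp(\ell^{2/3}).
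\]
For fixed $C,\eps>0$ and large $N$, we have $\ell^C\le J^\eps$, $(\log K)^C\le\Lambda$, and $K^C\le B\le N^\eps$.

Let $U^p(t,t')$, $t'\le t$, be the propagator on $E_N$ of
\begin{equation}\label{lin}
\partial_ty=-(\g^p(t)+i)\big(Ay+P_NF_N'(u_N^p)y\big).
\end{equation}
We call $u_N^p$ \emph{tame} if $\sup_{t\le T}\|P_Ku_N^p(t)\|_*\le\Lambda$. We call it \emph{$B'$-stable} if
\[
\|u_N^p\|_{L^\infty([0,T]\times\T^2)}\le B'\qquad\text{and}\qquad\sup_{0\le t'\le t\le T}\|U^p(t,t')\|\le B'.
\]

Apply Lemma \ref{dynamic} with $K$ in the role of $N$. The $L^q$ norm of $\sup_t\|P_Ku_N^p(t)\|_*$ is then at most $C(q\log K)^C$. Taking $q=\ell^c$ with $c>0$ small gives
\begin{equation}\label{tame}
(\rho_N\otimes\PP)(u_N^p\text{ is not tame})\les\exp(-\ell^c).
\end{equation}
This is summable over dyadic $N$, but too weak for a union bound over polynomially many $p$. For this reason we keep tameness as a separate hypothesis.

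\subsection{The linearized flow}

\begin{proposition}\label{linear}
Uniformly in $p$, the following holds w.o.p.: if $u_N^p$ is tame, then it is $B^{1/2}$-stable.
\end{proposition}

\begin{proof}
Write $u=u_N^p$. The $L^\infty$ bound follows from Lemma \ref{dynamic}. It suffices to bound the propagator by $\exp(C\ell^{5/8})$ on an interval with constant viscosity $\g\in[0,1]$. Let $D=\g^{-1/2}\in[1,\infty]$ and
\[
\tau=J^{-10},\qquad R=\min\big(N,\max(K,DJ^2)\big),\qquad L=\begin{cases}N&\text{if }R=N,\\ R/J&\text{if }R<N.\end{cases}
\]
We work on the event on which the $\prec$ bounds quoted below hold up to a factor $\ell^C$. For Lemmas \ref{static} and \ref{dynamic} we require this at all times. For Lemmas \ref{vector} and \ref{form} and the noise term in \eqref{duh}, we require it on the grid $\tau\Z$. This event has overwhelming probability. We also assume that $u$ is tame.

\smallskip\noindent
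$\bullet$ \textbf{Step 1: removal of the damped frequencies.}
We claim that it suffices to bound the propagator of
\begin{equation}\label{red}
\partial_ty=-(\g+i)\big(Ay+P_LF_R'(u)y\big),\qquad y\in E_L,
\end{equation}
by $\ell^Ce^{\lambda(t-t')}$, where $\lambda=C\ell^{5/8}$. If $R=N$ there is nothing to prove. Otherwise $\g L^2\ge J^2$. Split a solution of \eqref{lin} as $y_1+y_2$, with $y_1=P_Ly$. Then
\[
\partial_t\|y_2\|\le-\tfrac12J^2\|y_2\|+\ell^C\|y_1\|.
\]
In $P_L(F_N'-F_R')(u)y_1$, only the frequencies $\jb n\le2L$ of the coefficients contribute. By \eqref{s2}, $y_1$ therefore solves \eqref{red} with a forcing of norm at most $\ell^C(J^{-1}\|y_1\|+\|y_2\|)$.

Let $Y=\sup_{t\ge t'}e^{-\lambda(t-t')}\|y_1(t)\|$. The inequality for $y_2$ gives
\[
\int_{t\ge t'}e^{-\lambda(t-t')}\|y_2\|\,dt\les J^{-2}\big(\|y(t')\|+\ell^CY\big),\qquad e^{-\lambda(t-t')}\|y_2(t)\|\les\|y(t')\|+Y .
\]
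Duhamel's formula now gives $Y\le\ell^C\|y(t')\|+\ell^CJ^{-1}Y$. The last term can be absorbed, which proves the claim.

If $R=K$, tameness gives $\|F_R'(u)\|\les\Lambda^{2m}$, and Gronwall's inequality is enough. We may therefore assume $R>K$. Then
\[
R\le DJ^2,\qquad\g R^2\le J^4,\qquad\g\le J^{-20}.
\]

\smallskip\noindent
$\bullet$ \textbf{Step 2: one time step.}
Let $y$ solve \eqref{red}. Consider a step $[t_0,t_0+\tau]$ with $t_0\in\tau\Z$, and put $\psi=u(t_0)$ and $w=y(t_0)$. For $0\le t\le\tau$, equation \eqref{red} and Lemma \ref{dynamic} give
\[
\|S(-t)y(t_0+t)-w\|\les\tau J^4\|w\|,\qquad\|P_R(u(t_0+t)-S(t)\psi)\|_{L^\infty}\le\ell^CJ^{-1}.
\]
Define the symmetric operator $\mathcal M=\tau^{-1}\int_0^\tau S(-t)F_R'(S(t)\psi)S(t)\,dt$. It has norm at most $\ell^C$. Inserting the last two bounds into \eqref{red} yields
\begin{equation}\label{ystep}
S(-\tau)y(t_0+\tau)=(1-\tau\g A)w-i\tau P_L\mathcal Mw+O_{L^2}\big(\tau\ell^CJ^{-1}\|w\|\big).
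\end{equation}
The operator $1-\tau\g A$ is a contraction on $E_L$. Since $H_R^{m,m}$ is real, we have $(w,-i\mathcal Mw)=m\Im\mathcal B(\psi;w)$. Consequently
\begin{equation}\label{energy}
\|y(t_0+\tau)\|^2\le(1+C\tau)\|w\|^2+2m\tau\Im\mathcal B(\psi;w).
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 3: the variation of the mass.}
Let $Q=\min(L,DJ^{-6})$, so that $L/Q\le J^8$. Put $\mathfrak a(t)=(P_Qu(t),y(t))$ if $Q\ge K$, and $\mathfrak a=0$ otherwise. We claim that
\begin{equation}\label{mass}
|\mathfrak a(t_0+\tau)-\mathfrak a(t_0)|\les\tau\|w\|.
\end{equation}
Assume $Q\ge K$, and apply \eqref{duh} with cutoff $Q$. The viscous terms have norm at most $\tau\ell^C\g Q^2\le\tau\ell^CJ^{-12}$. The noise has norm at most $\ell^C(\tau\g)^{1/2}Q\le\tau\ell^CJ^{-1}$. Replacing $P_QF_N$ by $P_QF_R$ costs nothing if $R=N$, and at most $\tau\ell^CJ^{-1}$ otherwise, by \eqref{s2}. Hence
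\[
S(-\tau)P_Qu(t_0+\tau)=P_Q\psi-i\tau P_QF_R^\tau(\psi)+O_{L^2}(\tau\ell^CJ^{-1}).
\]
Pair this with \eqref{ystep}, and use $\g\|AP_Q\psi\|\le\ell^CJ^{-12}$ and the symmetry of $\mathcal M$. We obtain
\[
\mathfrak a(t_0+\tau)-\mathfrak a(t_0)=\tau\big(\mathcal M(iP_Q\psi)-iP_QF_R^\tau(\psi),\,w\big)+O(\tau\|w\|).
\]
The first entry of the inner product is $\G_2^\tau(\psi)$, with $Q$ in place of $L$. By Lemma \ref{vector}, its norm is at most $\ell^C(\tau K)^{-1/2}=\ell^CJ^{-1}$. This proves \eqref{mass}.

\smallskip\noindent
$\bullet$ \textbf{Step 4: conclusion.}
Let $\zeta=\int(P_R-P_K)\psi\cdot\bar w\,dx$. By \eqref{s3}, $|\zeta|\les\ell^{1/2}\|w\|$. We also have
\[
|\Re\zeta-\mathfrak a(t_0)|\les\Lambda\|w\|.
\]
Indeed, if $Q\ge K$, the difference is $((P_L-P_Q)\psi,w)-(P_K\psi,w)$. Here $\|(P_L-P_Q)\psi\|^2\les\log J$ by \eqref{s3}, and $\|P_K\psi\|\le\Lambda$ by tameness. If $Q<K$, then $L\le J^8K$, and \eqref{s3} bounds $\zeta$ directly.

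Put $\mathcal E=\|y\|^2+\mathfrak a^2$. Lemma \ref{form} gives
\[
|\Im\mathcal B(\psi;w)|\les\Lambda^{2m+1}\ell^{1/2}\mathcal E(t_0)\le\ell^{5/8}\mathcal E(t_0).
\]
With \eqref{energy} and \eqref{mass}, this yields $\mathcal E(t_0+\tau)\le(1+C\tau\ell^{5/8})\mathcal E(t_0)$. Finally, $\|y\|^2\le\mathcal E\le\ell^C\|y\|^2$, and an incomplete step increases $\|y\|$ by a factor of at most $2$. Iterating proves the bound required in Step 1.
\end{proof}

\subsection{Deterministic perturbation estimates}

\begin{lemma}\label{nonlin}
Let $u=u_N^p$ be $B$-stable and let $T'\le T$. Suppose that $v\in C([0,T'];E_N)$ satisfies $\|v\|_{L^\infty_{t,x}}\le B$ and
\[
v(t)-u(t)=z(t)-\int_0^tS^p(t,r)(\g^p(r)+i)P_N\big(F_N(v)-F_N(u)\big)dr .
\]
If $\eta=\|z\|_{C_{T'}L^2}\le N^{-1/150}$, then $\|v-u\|_{C_{T'}L^2}\le N^{1/1000}\eta$.
\end{lemma}

\begin{proof}
Put $y=v-u-z$. Pointwise, we have $|v-u|^2\le4|y|^2+4B|z|$: either $|v-u|\le2|y|$, or $|v-u|\le2|z|$ and we use $|v-u|\le2B$. By Taylor's formula, $y$ solves \eqref{lin} with zero data and a forcing $f$ satisfying
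\[
\|f\|\le B^C\big(\|z\|+\|y\|_{L^4}^2\big).
\]
Stability gives $\|y\|_{L^\infty_tL^2_x}\le B\|f\|_{L^1_tL^2_x}$.

The heat semigroup is a contraction on $L^4$, so \eqref{str} also holds for $S^p(t,r)$. Hence
\[
\|y\|_{L^4_{t,x}}\les N^\eps\big(B^C\|y\|_{L^\infty_tL^2_x}+\|f\|_{L^1_tL^2_x}\big).
\]
Let $Y(t)$ be the sum of the $L^\infty_tL^2_x$ and $L^4_{t,x}$ norms of $y$ on $[0,t]$. We have shown that $Y\le N^{2\eps}(\eta+Y^2)$. Since $Y(0)=0$ and $Y$ is continuous, $Y\le2N^{2\eps}\eta$ when $\eps$ is small.
\end{proof}

\begin{lemma}\label{param}
Suppose that $u_N^p$ is $B^{1/2}$-stable and $\|P_NW\|_{C^{1/3}([0,T];L^2)}\le N^2$. Let $p'=(\g',t_*')$ satisfy $|\g-\g'|\le N^{-30}$ and $|t_*-t_*'|\le TN^{-30}$. Then $u_N^{p'}$ is $B$-stable, and $\|u_N^{p'}-u_N^p\|_{C_TL^2}\le N^{-5}$.
\end{lemma}

\begin{proof}
Let $v=u_N^{p'}$, and let $[0,T']$ be the maximal interval on which $\|v(t)\|_{L^\infty}\le B$. The identity in Lemma \ref{nonlin} holds with $z(t)=\int_0^tS^p(t,r)\,dX(r)$, where
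\[
X(t)=\int_0^t(\g^p-\g^{p'})\big(Av+P_NF_N(v)\big)dr+\sqrt{2\g'}\,P_NW(t\wedge t_*')-\sqrt{2\g}\,P_NW(t\wedge t_*).
\]
We have $\|X(t)\|\les N^{-8}$, so integration by parts gives $\|z(t)\|\les N^{-6}$. Thus $\|v-u_N^p\|\le N^{-5}$ and $\|v-u_N^p\|_{L^\infty}\les N^{-4}$ on $[0,T']$. This forces $T'=T$.

The generators of $U^p$ and $U^{p'}$ differ by $O(N^{-3})$ in $L^1([0,T])$, in operator norm. Duhamel's formula then gives $\|U^{p'}\|\le2B^{1/2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout, $\delta=1/200$, and the truncation levels are dyadic.

\subsection{Existence and uniqueness}
Fix $\g$. By \eqref{tame}, Proposition \ref{linear}, \eqref{transfer} and Borel--Cantelli, almost surely $u_{\g,N}$ is $B$-stable for all large $N$. Lemmas \ref{dynamic} and \ref{consist} allow us to apply Lemma \ref{nonlin} to $v=P_Nu_{\g,2N}$. For all large $N$ we get
\begin{equation}\label{cauchy}
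\|P_Nu_{\g,2N}-u_{\g,N}\|_{C_TL^2}\les N^{-\delta},\qquad\|u_{\g,2N}-u_{\g,N}\|_{C_TH^{-s}}\les N^{-\delta}+N^{-s+o(1)}.
\end{equation}
The second bound uses $\|u_{\g,2N}\|_{C_TL^2}\le N^{o(1)}$. Hence $u_{\g,N}$ converges almost surely, for every $T$, to a process $u_\g$.

Since $\rho_N\to\rho$ in total variation, $u_\g(t)$ has law $\rho$. Fix $L$. By \eqref{s2}, with $R$ in the role of the large parameter, the $\rho_N\otimes\PP$-expectation of
\[
\int_0^T\|P_L(F_N-F_R)(u_{\g,N})\|\,dt
\]
tends to $0$ as $R\to\infty$, uniformly in $N\ge R$. The same holds for $P_L(F-F_R)(u_\g)$ under $\rho\otimes\PP$. For fixed $R$, the map $F_R$ is continuous. We may thus pass to the limit in probability in \eqref{gal}, and $u_\g$ is an equilibrium solution.

Let $u$ be any equilibrium solution. Lemmas \ref{dynamic} and \ref{consist} with $M=\infty$ allow us to apply Lemma \ref{nonlin} to $v=P_Nu$. Almost surely $\|P_Nu-u_{\g,N}\|_{C_TL^2}\le N^{-\delta}$ for all large $N$. Therefore $u=u_\g$, which proves (i).

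\subsection{Uniformity in the viscosity}
Let $\Gamma_N=N^{-30}\Z\cap[0,1]$ and $\mathcal P_N=\Gamma_N\times T\Gamma_N$. These grids are nested. Write $p_N\in\mathcal P_N$ for $p$ rounded down in each coordinate.

The grids have polynomial size. By Borel--Cantelli, almost surely there is $N_0$ such that the following hold for all $N\ge N_0$ and all $p\in\mathcal P_N$:
\begin{itemize}
\item[(a)] if $u_N^p$ is tame, then it is $B^{1/2}$-stable;
\item[(b)] $\sup_t\|P_Lu_N^p(t)\|_*\le\ell^C$ for all $L\le N$;
\item[(c)] the error in Lemma \ref{consist} between the levels $N$ and $N/2$ is at most $(N/2)^{-1/150}$;
\item[(d)] $\|P_NW\|_{C^{1/3}([0,T];L^2)}\le N^2$, and $u_{0,N}$ is tame.
\end{itemize}
We also take $N_0$ large enough for all deterministic inequalities that we use.

Let $L(N)$ be the least dyadic number that is at least $K(N)^{1/\delta}$. Then $L(N)<N$ for large $N$, and $L(N)\to\infty$. Choose $N_1\ge N_0$ such that $L(N)\ge N_0$ for all $N>N_1$, and put $\g_0=\frac12N_1^{-30}$.

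We prove by induction that, for every $N\ge N_0$ and every $p\in[0,\g_0]\times[0,T]$,
\begin{equation}\label{induct}
u_N^p\text{ is $B$-stable}\qquad\text{and}\qquad\|u_N^p-u_N^{p_N}\|_{C_TL^2}\le N^{-5}.
\end{equation}
By (a), (d) and Lemma \ref{param}, it suffices to show that $u_N^{p_N}$ is tame. If $N\le N_1$, the viscosity in $p_N$ is zero, so this is part of (d).

Let $N>N_1$, and assume \eqref{induct} at all levels in $[N_0,N)$. For $N_0<M\le N$, the process $u_{M/2}^{p_M}$ is stable by the induction hypothesis. By (b) and (c), Lemma \ref{nonlin} compares it with $P_{M/2}u_M^{p_M}$. Using the second part of \eqref{induct} at level $M/2$, we obtain
\begin{equation}\label{chain}
\big\|P_{M/2}u_M^{p_M}-u_{M/2}^{p_{M/2}}\big\|_{C_TL^2}\les M^{-\delta}.
\end{equation}
Sum over $L<M\le N$ with $L=L(N)$. This gives $\|P_Lu_N^{p_N}-u_L^{p_L}\|_{C_TL^2}\les L^{-\delta}$. Since $\|P_Kf\|_*\les K\|f\|$, property (b) at level $L$ yields
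\[
\sup_t\|P_Ku_N^{p_N}(t)\|_*\le(\log L)^C+CKL^{-\delta}\le\Lambda .
\]
This closes the induction.

By \eqref{induct} and \eqref{chain}, the bounds \eqref{cauchy} hold simultaneously for all $\g\in[0,\g_0]$ and $N\ge N_0$. This proves (ii). It also gives, with $\g_N$ denoting $\g$ rounded down to $\Gamma_N$,
\begin{equation}\label{approx}
\sup_{\g\le\g_0}\|u_\g-u_{\g_N,N}\|_{C_TH^{-s}}\les N^{-\delta}+N^{-s+o(1)}.
\end{equation}

\subsection{A martingale estimate}
Let $\Gamma_N'=\Gamma_N\cap[N^{-\delta/2},2N^{-\delta/2}]$. For every small $\g>0$ we can choose $N$ with $\g_N\in\Gamma_N'$. Then $\g_N/\g\to1$ as $\g\to0$, and the right side of \eqref{approx} is $o(\g^{\min(s,1)})$. It therefore suffices to prove \eqref{rate1} and \eqref{rate2} for
\[
u=u_{\g,N},\qquad v=u_{0,N},\qquad\g\in\Gamma_N',\qquad N\to\infty .
\]
In this regime $N^{o(1)}=\g^{-o(1)}$. Any bound that holds w.o.p.\ holds almost surely for all large $N$ and all $\g\in\Gamma_N'$.

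Let $\mathcal O_N$ consist of the real and imaginary parts of the functions $x\mapsto\hat x(n)$, $\jb n\le N$, and $x\mapsto\int F_N(x)$, defined on $E_N$.

\begin{proposition}\label{mart}
Almost surely, uniformly in $\g\in\Gamma_N'$ and $G\in\mathcal O_N$,
\[
\sup_{t\le T}|G(u(t))-G(v(t))|\le\g^{1/2}N^{o(1)}.
\]
\end{proposition}

\begin{proof}
Regard $E_N$ as a real Euclidean space. Let $\mathcal H(x)=(Ax,x)+V_N(x)$ and $b=-\frac i2\nabla\mathcal H$, and let $\Phi$ be the flow of $b$. Thus $v(t)=\Phi(t)u(0)$. Under $\rho_N\otimes\PP$, the process $u$ is stationary with density proportional to $e^{-\mathcal H}$, and
\[
du=\big(b-\tfrac\g2\nabla\mathcal H\big)(u)\,dt+\sqrt\g\,d\beta
\]
for a standard Brownian motion $\beta$.

Fix $t_1\in T\Gamma_N$. The drift is square integrable, so the time reversal formula \cite{Fo} applies. It says that the reversed drift is minus the forward drift plus $\g$ times the gradient of the logarithm of the density. Hence $u(t_1-t)$ solves the same equation with $-b$ in place of $b$, driven by a Brownian motion in its own filtration.

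The function $f(t,x)=G(\Phi(t_1-t)x)$ satisfies $\partial_tf+b\cdot\nabla f=0$. Let $\mathcal L=\frac12(\Delta_{E_N}-\nabla\mathcal H\cdot\nabla)$. It\^o's formula in the two directions of time gives
\begin{align*}
G(u(t_1))-G(v(t_1))&=\g\int_0^{t_1}\mathcal Lf(t,u(t))\,dt+\mathsf M,\\
G(v(t_1))-G(u(t_1))&=\g\int_0^{t_1}\mathcal Lf(t,u(t))\,dt+\mathsf M'.
\end{align*}
Here $\mathsf M$ and $\mathsf M'$ are terminal values of continuous local martingales. Each has quadratic variation $\g\int_0^{t_1}\|\nabla f(t,u(t))\|^2dt$. Subtracting eliminates $\mathcal Lf$. By the exponential martingale inequality, the event
\[
|G(u(t_1))-G(v(t_1))|>\g^{1/2}B^{2m+3},\qquad\sup_{t\le t_1}\|\nabla f(t,u(t))\|\le B^{2m+2}
\]
has probability at most $4\exp(-B^2/2T)$. Almost surely, for large $N$, it occurs for none of the polynomially many triples $(\g,G,t_1)$.

Now $\Phi(t_1-t)u(t)=u_N^{(\g,t)}(t_1)$, and the derivative of $\Phi(t_1-t)$ at $u(t)$ is $U^{(\g,t)}(t_1,t)$. Also, $\|\nabla G(x)\|\les B^{2m}$ when $\|x\|_{L^\infty}\le B$. By \eqref{induct}, the gradient condition in the event above holds for all large $N$. This proves the estimate for $t_1\in T\Gamma_N$.

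The H\"older bound in Lemma \ref{dynamic} extends it to all $t_1\le T$, with an additional error $O(N^{-6})$.
\end{proof}

\subsection{The rate for $s\ge1$}
Proposition \ref{mart} and the bound $\sum_{\jb n\le N}\jb n^{-2s}\les\ell$ give $\|u-v\|_{C_TH^{-s}}\le\g^{1/2}N^{o(1)}$.

For the lower bound, let $w=\int(u-v)\,dx$. Then
\[
dw=-\Big(iw+i\int\big(F_N(u)-F_N(v)\big)dx+\g\int\big(u+F_N(u)\big)dx\Big)dt+\sqrt{2\g}\,d\beta_0 .
\]
By Proposition \ref{mart}, we have $|w(t)-\sqrt{2\g}\beta_0(t)|\le t\g^{1/2}N^{o(1)}$.

Take $t=N^{-\kappa}$ with $\kappa>0$ small. Since $\PP(|\beta_0(t)|\le t^{3/4})\le t^{1/2}$, almost surely $|\beta_0(t)|>t^{3/4}$ for all large dyadic $N$. Hence
\[
\|u-v\|_{C_TH^{-s}}\ge|w(t)|\ge\g^{1/2}N^{-\kappa}.
\]
Letting $\kappa\to0$ along a sequence proves \eqref{rate2}.

\subsection{The rate for $0<s<1$}
Put $\eps=1/100$ and
\[
L=\g^{-1/2+\eps},\qquad L'=\g^{-1/2-\eps},\qquad R=\g^{-1/2-2\eps},\qquad\Pi=P_{L'}-P_L .
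\]

\smallskip\noindent
$\bullet$ \textbf{Step 1: frequencies outside the band.}
By Proposition \ref{mart} and the bound $\|u\|+\|v\|\le N^{o(1)}$,
\[
\|P_L(u-v)\|_{C_TH^{-s}}\le\g^{1/2}L^{1-s}N^{o(1)},\qquad\|(1-P_{L'})(u-v)\|_{C_TH^{-s}}\le(L')^{-s}N^{o(1)}.
\]
Both are $o(\g^{s/2})$. It remains to study $\Pi(u-v)$.

\smallskip\noindent
$\bullet$ \textbf{Step 2: the dynamics in the band.}
Let $\vartheta(t)=(m+1)\int_0^tc_L(v(r))\,dr$. It is real and depends only on $\phi$. For $\tilde u\in\{u,v\}$,
\[
\Pi F_N(\tilde u)=\vartheta'\,\Pi\tilde u+\Pi\G_3(\tilde u)+\Pi(F_N-F_R)(\tilde u)+(m+1)\big(c_L(\tilde u)-c_L(v)\big)\Pi\tilde u .
\]
The third term has norm at most $\ell^CL'/R=\ell^C\g^\eps$, by \eqref{s2}. By Proposition \ref{mart}, the fourth has norm at most
\[
\ell^C\|P_L(u-v)\|\le\g^{1/2}LN^{o(1)}=\g^\eps N^{o(1)}.
\]
The viscous term $\g\Pi F_N(u)$ is smaller still.

In the equation for $e^{i\vartheta}\Pi\tilde u$, the term $\vartheta'\Pi\tilde u$ cancels. To bound the Duhamel integral of $e^{i\vartheta}\Pi\G_3(\tilde u)$, integrate by parts and use Lemma \ref{integral}. Its norm is at most
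\[
\ell^C\big(1+\g(L')^2+\sup|\vartheta'|\big)(1+\g R^2)L^{-1/4}\le N^{o(1)}\g^{1/8-7\eps}\le\g^\eps .
\]
Therefore, uniformly on $[0,T]$,
\begin{equation}\label{band}
e^{i\vartheta(t)}\Pi(u-v)(t)=\Xi(t)+O_{L^2}(\g^\eps N^{o(1)}),
\end{equation}
where
\[
\Xi(t)=(e^{-\g tA}-1)S(t)\Pi\phi+\sqrt{2\g}\int_0^te^{-(\g+i)(t-r)A}\,\Pi\,d\widetilde W(r),\qquad\widetilde W(t)=\int_0^te^{i\vartheta}\,dW .
\]
In $H^{-s}$, the error in \eqref{band} is at most $L^{-s}\g^\eps N^{o(1)}=\g^{s/2+\eps(1-s)-o(1)}=o(\g^{s/2})$.

\smallskip\noindent
$\bullet$ \textbf{Step 3: the Gaussian computation.}
Conditionally on $\phi$, the phase $\vartheta$ is deterministic. So $(\phi,\widetilde W)$ has the same law as $(\phi,W)$. Under $\mu\otimes\PP$, the Fourier coefficients of $\Xi(t)$ in the band are independent centered complex Gaussians, with variances
\[
\jb n^{-2}\big[(1-e^{-\g t\jb n^2})^2+1-e^{-2\g t\jb n^2}\big]=2\jb n^{-2}\big(1-e^{-\g t\jb n^2}\big).
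\]
Thus $\|\Xi(t)\|_{H^{-s}}^2$ is a chaos of degree two with mean
\[
\mathcal D_\g(t)=2\sum_{L<\jb n\le L'}\jb n^{-2s-2}\big(1-e^{-\g t\jb n^2}\big)
\]
and variance $\les\sum_{\jb n>L}\jb n^{-4s-4}$. Hypercontractivity and the net argument give
\[
\sup_{t\le T}\big|\|\Xi(t)\|_{H^{-s}}^2-\mathcal D_\g(t)\big|\prec L^{-2s-1}\le\g^{s+1/4}.
\]
This bound also holds under $\rho_N\otimes\PP$, by Cauchy--Schwarz.

Finally, $\g^{-s}\mathcal D_\g(t)$ is a Riemann sum of mesh $\g^{1/2}$. Its integrand is radially decreasing and integrable, and the band exhausts $\R^2\setminus\{0\}$ after rescaling. Hence
\[
\g^{-s}\mathcal D_\g(t)\longrightarrow2\int_{\R^2}\frac{1-e^{-t|\eta|^2}}{|\eta|^{2s+2}}\,d\eta=2\pi\int_0^\infty\frac{1-e^{-tr}}{r^{s+1}}\,dr=\frac{2\pi\Gamma(1-s)}s\,t^s .
\]
The convergence is uniform on $[0,T]$, since each $\mathcal D_\g$ is increasing and the limit is continuous. Together with Steps 1 and 2, this proves \eqref{rate1} and completes the proof of Theorem \ref{main}. \qed

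\appendix
\section{Random tensors}

The following lemma is a form of the random tensor estimate of \cite{DNY2}. The version with logarithmic loss, and its derivation from the noncommutative Khintchine inequality, appear in \cite{Ka}. We include a short proof.

\begin{lemma}\label{tensor}
Fix $d\ge1$ and signs $\iota_1,\dots,\iota_d$. Let $h_{kk'n_1\dots n_d}$ be deterministic, with all indices in $\{n\in\Z^2:\jb n\le N\}$. Then
\[
\Big\|\Big(\sum_nh_{kk'n}\,\wick{\textstyle\prod_jg_{n_j}^{\iota_j}}\Big)_{k,k'}\Big\|\prec\max_{(I,I')}\|h\|_{kn_I\to k'n_{I'}} .
\]
The maximum is over partitions of $\{1,\dots,d\}$, and the norm on the right is that of the matrix with rows $(k,n_I)$ and columns $(k',n_{I'})$.
\end{lemma}

\begin{proof}
Realize $g$ as $d^{-1/2}\sum_jg^{(j)}$, with independent copies $g^{(j)}$. Conditional expectation maps a Wick product to the Wick product of the projected variables \cite[Theorem 4.9]{Ja}. Hence
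\[
\mathbb E\Big[\prod_j(g^{(j)}_{n_j})^{\iota_j}\,\Big|\,g\Big]=d^{-d/2}\,\wick{\textstyle\prod_jg_{n_j}^{\iota_j}} .
\]
By Jensen's inequality, it suffices to treat the products on the left.

Let $S_q$ denote the Schatten class. For $q\ge2$ and matrices $M_n$, the noncommutative Khintchine inequality \cite{LP,Bu} states that
\[
\Big(\mathbb E\Big\|\sum_ng_nM_n\Big\|_{S_q}^q\Big)^{1/q}\les\sqrt q\,\Big(\Big\|\Big(\sum_nM_nM_n^*\Big)^{1/2}\Big\|_{S_q}+\Big\|\Big(\sum_nM_n^*M_n\Big)^{1/2}\Big\|_{S_q}\Big).
\]
The two norms on the right are those of the block row and the block column formed from the $M_n$. Apply this successively to $g^{(d)},\dots,g^{(1)}$. We obtain the bound $Cq^{d/2}$ times the largest $S_q$ norm of the matrices in the statement. Their dimensions are at most $N^C$, so for $q\ge\ell$ their $S_q$ norms are comparable to their operator norms. The case $q<\ell$ follows by H\"older's inequality.
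\end{proof}

\end{document}
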